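\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremZ}{Theorem}
\newcommand{\M}{\mathbf{M}}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Gaussian upper bound]{A short proof of the Gaussian upper bound
for Perelman's equation under nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qi S. Zhang's Gaussian upper bound for the
fundamental solution of the conjugate heat equation under backward
Ricci flow with nonnegative Ricci curvature. It uses only the maximum
principle and the Laplacian and volume comparison theorems. No Sobolev
inequality, iteration or prior on-diagonal bound is needed. The proof
also removes the hypothesis on the injectivity radius, and it gives the
constant $4+\epsilon$ in the exponent.
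\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of a heat kernel
estimate of Qi S. Zhang \cite[Theorem 5.1]{Z}, restated in Section 4. It
is a Gaussian upper bound for the fundamental solution of Perelman's
conjugate heat equation \cite{P}, and it carries the upper bound of Li
and Yau \cite{LY} over to Ricci flows with nonnegative Ricci curvature.
Its constants depend only on the dimension and on a lower bound for the
injectivity radius, so the metrics at different times need not be
comparable. We prove a stronger inequality, from which the injectivity
radius is absent.

The proof in \cite{Z} has four parts: an on-diagonal bound by Nash's
method and Hebey's Sobolev inequality, a mean value inequality by
Moser's iteration, a weighted $L^2$ estimate of Davies type, and a
gradient estimate of Hamilton type. Several other routes to Gaussian
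bounds are known. Ni \cite{N1} had earlier treated flows which also have
bounded curvature. Cao and Zhang \cite{CZ} combine a logarithmic Sobolev
inequality along the flow with Grigor'yan's iteration \cite{Gr} and the
gradient estimate. Buzano and Yudowitz \cite{BY} pass from the
logarithmic Sobolev inequality to the ultracontractivity of a weighted
operator. In these two papers the constants depend on the initial
metric. Zhu \cite{Zhu} uses a mean value inequality and a double
integral estimate, and Coulibaly-Pasquier \cite{Co} uses a Harnack
inequality of the type found by F.-Y. Wang \cite{W} together with
Grigor'yan's iteration. Their constants depend on the time integral of
an upper curvature bound. For general Ricci flows, Bamler \cite{B}
proves Gaussian bounds in terms of the pointed Nash entropy and
$H_n$-centers.

Of the four parts in \cite{Z} we keep only the gradient estimate, whose
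proof takes a few lines and is included in Section 2. It bounds a
solution at a point by a power of its average over a ball times a power
of its earlier maximum. The Laplacian comparison theorem shows directly
that the mass of the kernel has a Gaussian tail. This decay outweighs
the polynomial cost of moving the center of the ball to the pole, and
the earlier maximum can then be absorbed. Thus one inequality,
\eqref{key} below, gives both the on-diagonal bound and the Gaussian
decay. This is carried out in Section 4. Section 3, which is not needed
for the main result, shows that the same absorption recovers the
on-diagonal bound of \cite[Theorem 4.1(c)]{Z}.

The separate ingredients are known. The gradient estimate is Hamilton's
\cite[Theorem 1.1]{H} for a fixed metric. Under the Ricci flow it is due
to Zhang \cite[Theorem 3.2]{Z}, as is the resulting comparison of values
at two points; see also \cite{CH}. The absorption of the maximum comes
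from Hamilton's proof of \cite[Corollary 1.2]{H}, which uses a uniform
lower volume bound, and there are related arguments in \cite{N2} and
\cite[Section 7]{B}. Averaging a Harnack inequality with a power over a
ball is also the method of \cite{W} and \cite{Co}. The calculation with
the Gaussian weight is that of Cheeger and Yau \cite{CY} with the sign
of the exponent reversed. Our contribution is to put these together so
that no functional inequality or noncollapsing assumption is required.

Throughout, $\M$ is a connected compact manifold without boundary, of
dimension $n\ge2$, and $R$ is the scalar curvature. For a backward Ricci
flow $g(t)$ we follow the notation of \cite{Z}: $d(x,y,t)$ and
$B(x,r,t)$ are the distance and the ball for $g(t)$, and $|E|_s$ is the
$g(s)$-volume of a set $E$. A forward Ricci flow is written $g_\tau$,
with distance $d_\tau$, balls $B_\tau(x,r)$ and volume measure
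$\mu_\tau$. The operators $\nabla$ and $\Delta$ belong to the metric at
the time in question. Constants may change from line to line, and $c_n$
depends only on $n$.

\section{A gradient estimate and a mean value inequality under forward
Ricci flow}

In this section we consider the system
\begin{equation}\label{forward}
\begin{cases}
\partial_\tau v=\Delta v,\\
\partial_\tau g_\tau=-2\Ric,
\end{cases}
\end{equation}
with no assumption on the curvature. We write
$m(\tau)=\max_{\M}v(\cdot,\tau)$.

\begin{lemma}\label{lem}
Let $v$ be a smooth positive solution of \eqref{forward} on
$\M\times[\tau_0,\tau_1]$. Then
\begin{equation}\label{grad}
(\tau-\tau_0)\frac{|\nabla v|^2}{v^2}\le\log\frac{m(\tau_0)}{v}.
\end{equation}
Moreover, if $p>1$, $r>0$ and
$[\tau-r^2/2,\tau]\subset[\tau_0,\tau_1]$, then for every ball
$B=B_\tau(y,r)$,
\begin{equation}\label{mean}
v(y,\tau)^p\le e^{\frac{p}{2(p-1)}}\;m(\tau-r^2/2)^{p-1}\;
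\frac{1}{\mu_\tau(B)}\int_B v\,d\mu_\tau .
\end{equation}
\end{lemma}

\begin{proof}
The time derivative of the metric cancels the Ricci term in Bochner's
formula, so that $(\partial_\tau-\Delta)|\nabla v|^2=-2|\nabla^2v|^2$.
Hence
\[
(\partial_\tau-\Delta)\frac{|\nabla v|^2}{v}
=-\frac2v\Big|\nabla^2v-\frac{\nabla v\otimes\nabla v}{v}\Big|^2\le0.
\]
Also $(\partial_\tau-\Delta)\big(v\log(m(\tau_0)/v)\big)=|\nabla v|^2/v$.
Therefore
\[
(\tau-\tau_0)\frac{|\nabla v|^2}{v}-v\log\frac{m(\tau_0)}{v}
\]
is a subsolution of the heat equation. It is nonpositive at time
$\tau_0$, and the maximum principle gives \eqref{grad}.

Now let $A>m(\tau-r^2/2)$ and $\ell=\log(A/v(\cdot,\tau))$. By
\eqref{grad} with initial time $\tau-r^2/2$, we have $\ell>0$ and
$|\nabla\sqrt\ell\,|\le1/(\sqrt2\,r)$. So for $z\in B$,
\[
\ell(z)\le\Big(\sqrt{\ell(y)}+\frac1{\sqrt2}\Big)^2
\le p\,\ell(y)+\frac{p}{2(p-1)},
\]
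that is, $v(y,\tau)^p\le e^{\frac{p}{2(p-1)}}A^{p-1}v(z,\tau)$. Average
over $z\in B$ and let $A$ decrease to $m(\tau-r^2/2)$.
\end{proof}

Let us explain how the lemma applies to Perelman's equation
\begin{equation}\label{perelman}
\begin{cases}
\Delta u-Ru-\partial_tu=0,\\
\partial_tg=2\Ric.
\end{cases}
\end{equation}
Let $G(x,t;y,s)$, $s<t$, be its fundamental solution. We use only the
following basic properties of $G$; see \cite{Gu} and
\cite[Chapters 24 and 26]{RF}. It is smooth and positive for $s<t$, and
in the variables $(y,s)$ it is the fundamental solution of the adjoint
equation $\Delta_yG+\partial_sG=0$. In other words, for fixed $(x,t)$,
\begin{equation}\label{reverse}
g_\tau=g(t-\tau),\qquad v(y,\tau)=G(x,t;y,t-\tau)
\end{equation}
solve \eqref{forward} for $\tau>0$, and $v\,d\mu_\tau\to\delta_x$ weakly
as $\tau\to0$. Note also that $\partial_\tau d\mu_\tau=-R\,d\mu_\tau$.

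\section{An on-diagonal bound without curvature assumptions}

We first illustrate the use of \eqref{mean} when the volumes of small
balls are bounded below. Nothing in this section is used later. For
$k=0$ the next theorem is the upper bound of \cite[Theorem 4.1(c)]{Z},
without the lower bound on the Ricci curvature assumed there.

\begin{theorem}\label{diag}
Let $g$ be a smooth backward Ricci flow on $\M\times[s,t]$ whose
injectivity radius is at least $i>0$ throughout. If $R(\cdot,t)\ge-k$
with $k\ge0$, then for all $x,y\in\M$,
\[
G(x,t;y,s)\le c_n\big(1+k(t-s)\big)^{n/2}
\max\big\{(t-s)^{-n/2},\,i^{-n}\big\}.
\]
\end{theorem}

\begin{proof}
Let $L=t-s$ and use the notation \eqref{reverse}. Since
$\partial_\tau R\ge\Delta R+\frac2nR^2$, the maximum principle gives
$R\ge-k/(1+2k\tau/n)$. From
$\frac{d}{d\tau}\int v\,d\mu_\tau=-\int Rv\,d\mu_\tau$ we then get
$\int v\,d\mu_\tau\le(1+kL)^{n/2}$ for $0<\tau\le L$. By Croke's
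inequality \cite[Proposition 14]{Cr}, valid on every closed manifold
with injectivity radius at least $i$, a ball of radius $r\le i/2$ has
volume at least $r^n/c_n$.

Put $r_0=\frac12\min\{\sqrt L,i\}$ and $a=L-r_0^2>0$, and let
\[
Q=\max_{0\le r\le r_0}r^n\,m(a+r^2)<\infty .
\]
Apply \eqref{mean} with $p=2$ and $\tau=a+r^2$, and use
$m(a+r^2/2)\le2^{n/2}r^{-n}Q$. This gives
$(r^nv(y,a+r^2))^2\le c_n(1+kL)^{n/2}Q$ for all $y$ and $0<r\le r_0$.
Hence $r_0^n\,m(L)\le Q\le c_n(1+kL)^{n/2}$.
\end{proof}

\section{The Gaussian bound under nonnegative Ricci curvature}

We come to the main result. The theorem to be reproved is the following.

\begin{theoremZ}[Zhang {\cite[Theorem 5.1]{Z}}]
Let $g$ be a smooth backward Ricci flow on $\M\times[0,T]$ with
$\Ric\ge0$ and with injectivity radius at least $i>0$. There are a
numerical constant $c>0$ and a constant $A=A(i)$ such that, for
$0<s<t<T$ and $x,y\in\M$,
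\[
G(x,t;y,s)\le c_nA\Big(1+\frac1{(t-s)^{n/2}}
+\frac1{|B(x,\sqrt{t-s},t)|_s}\Big)e^{-c\,d(x,y,s)^2/(t-s)}.
\]
\end{theoremZ}

We show that the last of the three terms is enough. Taking $\epsilon=1$
below gives Zhang's theorem with $A=1$ and $c=1/5$.

\begin{theorem}\label{main}
Let $g$ be a smooth backward Ricci flow on $\M\times[s,t]$ with
$\Ric\ge0$, and let $G$ be the fundamental solution of
\eqref{perelman}. For every $\epsilon>0$ there is a constant
$C=C(n,\epsilon)$ such that, for all $x,y\in\M$,
\[
G(x,t;y,s)\le\frac{C}{|B(x,\sqrt{t-s},t)|_s}
\exp\Big(-\frac{d(x,y,s)^2}{(4+\epsilon)(t-s)}\Big).
\]
\end{theorem}

Besides Lemma \ref{lem}, the proof uses the two classical comparison
theorems for a single metric on $\M$ with $\Ric\ge0$; see
\cite[Chapter I]{SY}. Volume comparison says that $r^{-n}|B(y,r)|$ is
nonincreasing in $r$. Laplacian comparison says that $f=d(x,\cdot)^2$
satisfies $\Delta f\le2n$ weakly on all of $\M$, that is,
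\begin{equation}\label{lap}
-\int\nabla f\cdot\nabla\psi\,d\mu\le2n\int\psi\,d\mu
\qquad\text{for all Lipschitz }\psi\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The statement is invariant under parabolic scaling, so let $t-s=1$.
Define $p>1$ by $4p^3=4+\epsilon$. Below, $C$ depends only on $n$ and
$p$. Fix $x$, let $g_\tau$ and $v$ be as in \eqref{reverse}, and put
\[
V=|B(x,1,t)|_s=\mu_1(B_0(x,1)).
\]
Since $\Ric\ge0$, both $d_\tau$ and $\mu_\tau$ are nonincreasing in
$\tau\in[0,1]$.

First we bound the mass of $v$ with a Gaussian weight. Set
\[
f=d_\tau(x,\cdot)^2,\qquad b=\tau+p-1,\qquad
\phi=b^{-n/2}e^{f/(4b)} .
\]
The functions $f$ and $\phi$ are Lipschitz on $\M\times[0,1]$. Almost
everywhere we have $|\nabla f|^2=4f$ and $\partial_\tau f\le0$. By
\eqref{lap} with $\psi=v\phi$, for almost every $\tau$,
\begin{align*}
\int\phi\,\Delta v\,d\mu_\tau
&=-\frac1{4b}\int\nabla f\cdot\nabla(v\phi)\,d\mu_\tau
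+\frac1{16b^2}\int|\nabla f|^2v\phi\,d\mu_\tau\\
&\le\int\Big(\frac n{2b}+\frac f{4b^2}\Big)v\phi\,d\mu_\tau
\le-\int v\,\partial_\tau\phi\,d\mu_\tau .
\end{align*}
The function $\int v\phi\,d\mu_\tau$ is locally Lipschitz on $(0,1]$,
with derivative
$\int(\phi\Delta v+v\partial_\tau\phi-Rv\phi)\,d\mu_\tau$ almost
everywhere. As $R\ge0$, it is nonincreasing. Its limit as $\tau\to0$ is
$\phi(x,0)=(p-1)^{-n/2}$. Since $b\le p$, we conclude that
\begin{equation}\label{moment}
\int v\,e^{d_\tau(x,\cdot)^2/(4p)}\,d\mu_\tau
\le\Big(\frac p{p-1}\Big)^{n/2},\qquad0<\tau\le1 .
\end{equation}

Next we bound the average of $v$ over a ball. Given $y\in\M$ and
$0<r\le1/\sqrt2$, write
\[
\tau=\tfrac12+r^2,\qquad B=B_\tau(y,r),\qquad\rho=d_\tau(x,y).
\]
We have $B_0(x,1)\subset B_\tau(x,1)\subset B_\tau(y,1+\rho)$ and
$\mu_1\le\mu_\tau$. Volume comparison for $g_\tau$ therefore gives
\[
V\le\mu_\tau\big(B_\tau(y,1+\rho)\big)
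\le\Big(\frac{1+\rho}r\Big)^n\mu_\tau(B).
\]
On $B$ we have $d_\tau(x,\cdot)\ge(\rho-1)_+$. So by \eqref{moment}, and
because $p>1$,
\begin{equation}\label{average}
\frac{r^n}{\mu_\tau(B)}\int_Bv\,d\mu_\tau
\le\frac CV(1+\rho)^ne^{-(\rho-1)_+^2/(4p)}
\le\frac CV\,e^{-\rho^2/(4p^2)} .
\end{equation}

Finally, let
\[
Q=\max_{0\le r\le1/\sqrt2}r^n\,m(\tfrac12+r^2).
\]
Then $0<Q<\infty$, since $v$ is positive and continuous on
$\M\times[\frac12,1]$. By the definition of $Q$,
\[
m(\tau-r^2/2)=m(\tfrac12+r^2/2)\le2^{n/2}r^{-n}Q .
\]
Substituting this and \eqref{average} into \eqref{mean}, we obtain
\begin{equation}\label{key}
\big(r^nv(y,\tfrac12+r^2)\big)^p
\le\frac CV\,Q^{p-1}e^{-\rho^2/(4p^2)} .
\end{equation}
Drop the exponential and take the maximum over $y$ and $r$. This gives
$Q^p\le CQ^{p-1}/V$, so $Q\le C/V$. Putting this back into \eqref{key},
with $r=1/\sqrt2$, yields
\[
G(x,t;y,s)=v(y,1)\le\frac CV\,e^{-d_1(x,y)^2/(4p^3)} .
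\]
Since $d_1(x,y)=d(x,y,s)$ and $4p^3=4+\epsilon$, the theorem is proved.
\end{proof}

\medskip
{\it Remark 4.1.} The number $4$ in Theorem \ref{main} cannot be
lowered, as one sees on a flat torus when $t-s\to0$. The proof also
applies to a fixed metric with $\Ric\ge0$. In that case $d_\tau$ and
$\mu_\tau$ are constant, and
$(\partial_\tau-\Delta)(|\nabla v|^2/v)$ acquires the nonpositive term
$-2\Ric(\nabla v,\nabla v)/v$. One obtains the upper bound of \cite{LY}
on closed manifolds with nonnegative Ricci curvature.

\end{document}
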